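\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calz}{\mathcal{Z}}

\begin{document}

\begin{center}
{\bf Sharp Growth Conditions for Uniform Large Deviations of Fractional\\
Reaction-Diffusion Equations Driven by Superlinear Noise on $\R^n$}
\end{center}
\begin{center}
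Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}
We consider the fractional stochastic reaction-diffusion equation on $\R^n$ with a dissipative drift of order $p-1$ and a multiplicative noise of order $q/2$. We determine the values of $q$ for which the small-noise large deviation principle holds uniformly in the initial data. For all $q\le p$, we prove the Freidlin-Wentzell principle over bounded subsets of $L^2(\R^n)$ and the Dembo-Zeitouni principle over compact subsets. These were known for $q\le 1+p/2$. For $q<p-2$, we prove the Freidlin-Wentzell principle over the whole of $L^2(\R^n)$, which was known for globally Lipschitz noise. Counterexamples show that both ranges are optimal, endpoints included, in every dimension, for every order of the fractional Laplacian and for every $p>2$. The proofs use neither compact embeddings nor tail estimates.
\end{abstract}

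\section{Introduction}

We study the large deviation principle (LDP) as $\eps\to0$, uniformly in the initial state, for the equation
\begin{equation}\label{eq}
du^\eps+(-\Delta)^\alpha u^\eps\,dt+F(t,x,u^\eps)\,dt
=g(t,x)\,dt+\sqrt\eps\,\sigma(t,x,u^\eps)\,dW,\qquad 0<t\le T,
\end{equation}
on $\R^n$, with
\begin{equation}\label{ic}
u^\eps(0)=u_0\in L^2(\R^n).
\end{equation}
Here $0<\alpha\le1$, $g\in L^2(0,T;L^2(\R^n))$, and $W$ is a cylindrical Wiener process in $l^2$. The drift $F$ behaves like $|u|^{p-2}u$ with $p>2$, and $\sigma$ may grow like $|u|^{q/2}$. The path space is
\begin{equation}\label{space}
\cale=C([0,T],L^2(\R^n))\cap L^2(0,T;H^\alpha(\R^n))\cap L^p(0,T;L^p(\R^n)).
\end{equation}

Uniform LDPs are the basis of the theory of exit problems \cite{DZ,FW}, and in infinite dimensions they are often proved by the weak convergence method \cite{BD,BDM,S19}. For reaction-diffusion systems on bounded domains, Cerrai and R\"ockner \cite{CR} obtained uniformity over bounded initial data. Salins \cite{S21} obtained uniformity over all continuous initial data, for Lipschitz noise whose growth is limited in terms of the dissipation. See also \cite{ST} for unbounded sets of data in the stochastic heat equation. LDPs with a fixed initial state in variational frameworks are proved in \cite{Liu,PSZZ,Th,TV}. The last two works allow superlinear coefficients whose growth is limited in terms of the dimension; for instance, \cite{Th} covers the two-dimensional Allen-Cahn equation with quadratic noise.

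For \eqref{eq} with arbitrary $p$ and $n$, B.~Wang proved the LDP for globally Lipschitz noise in \cite{W23}. In \cite{W24}, the starting point of this paper, he treated superlinear noise with
\[
2\le q\le 1+\frac p2 ,
\]
and proved the Freidlin-Wentzell uniform LDP over bounded initial data and the Dembo-Zeitouni uniform LDP over compact initial data. R.~Wang, Chen and B.~Wang \cite{WCW} extended these results to McKean-Vlasov fractional $p$-Laplace equations. They prove well-posedness for $q<p$, but keep the restriction $q\le1+p/2$ for the LDP and point out that their method fails beyond it. B.~Wang and Yang \cite{WY} recently proved the Freidlin-Wentzell LDP for \eqref{eq} uniformly over all of $L^2(\R^n)$, when the noise is globally Lipschitz and $p>4$.

Our goal is to find the exact range of $q$ in each of these statements for \eqref{eq}. For the class of coefficients in \cite{W24}, with the restriction on $q$ dropped, the answer is as follows.
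\begin{center}
\begin{tabular}{ll}
\hline
Growth of the noise & Freidlin-Wentzell LDP in $\cale$\\
\hline
$q<p-2$ & uniform over all of $L^2(\R^n)$\\
$p-2\le q\le p$ & uniform over bounded sets, in general not over $L^2(\R^n)$\\
$q>p$ & in general false, even for a single initial state\\
\hline
\end{tabular}
\end{center}

The restriction $q\le1+p/2$ arises in \cite{W24} when one proves that the controlled solution $u_v$ depends continuously on the control $v$ in the weak topology. We freeze the noise coefficient at the limiting solution, as in the variational approach of \cite{Liu,TV}, and absorb the remaining part of the noise term by monotonicity. What is left is paired with one fixed Hilbert-Schmidt operator, so it is enough that the solutions converge weakly at each time. Helly's selection theorem provides this, also at $q=p$. To obtain uniformity, we compare all controlled solutions with the noise-free solution $\bar u$. The estimates then depend on $u_0$ only through the time integral of the squared Hilbert-Schmidt norm of $\sigma(t,\bar u(t))$.

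Our first result (Theorem \ref{main}) is the Freidlin-Wentzell uniform LDP on every set of initial data on which that integral is bounded. This covers bounded subsets of $L^2(\R^n)$ if $q\le p$, and the whole space if $q<p-2$. In between, it covers sets bounded in $L^r(\R^n)$, $1\le r\le 2$, if $q\le p-2+r$. The theorem contains Theorem 4.1 of \cite{W24} and Theorem 4.1 of \cite{WY}. For bounded subsets of $L^2(\R^n)$, it also removes the spatial localization of the multiplicative noise assumed there. Our second result (Theorem \ref{main1}) is the Dembo-Zeitouni uniform LDP over compact sets for all $q\le p$.

Our third result (Theorem \ref{sharp}) shows, by one explicit family of equations, that the conditions $q\le p$ and $q<p-2$ are optimal, and that compactness is needed in Theorem \ref{main1}. In particular, the condition $p>4$ in \cite{WY} cannot be relaxed. When $p\ge2+2\alpha r/n$, we also show that the intermediate condition $q\le p-2+r$ is optimal, with no room even for a logarithmic factor (Proposition \ref{scale}).

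Section 2 recalls the criteria for uniform LDPs, and Section 3 contains the assumptions and the well-posedness. The uniform LDPs are proved in Section 4 and the counterexamples in Section 5.

\section{Weak convergence criteria for uniform large deviations}

Let $W$ be a cylindrical Wiener process in $l^2$ on a filtered probability space $(\Omega,\calf,\{\calf_t\},P)$ satisfying the usual conditions. Its paths lie in $C([0,T],U)$, where $U$ is a separable Hilbert space and $l^2\hookrightarrow U$ is Hilbert-Schmidt. We write $|\cdot|$ for the norm of $l^2$. Let $B_N$ be the closed ball of radius $N$ in $L^2(0,T;l^2)$, which is compact and metrizable in the weak topology. Let $\cala_N$ be the set of progressively measurable processes that belong to $B_N$ almost surely.

In this section $(\cale,d)$ is any Polish space and $\calz$ is an index set. For $x\in\calz$, let $X^\eps_x=\calg^\eps_x(W)$, where $\calg^\eps_x:C([0,T],U)\to\cale$ is measurable. A function $I_x:\cale\to[0,\infty]$ is a good rate function if each level set $I_x^s=\{I_x\le s\}$, $s<\infty$, is compact.

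\begin{defn}[\cite{FW}]\label{dfw}
The Freidlin-Wentzell uniform LDP holds on $\calz$ with rate functions $I_x$ if, for all $s_0>0$ and $\delta>0$,
\begin{align}
&\liminf_{\eps\to0}\inf_{x\in\calz}\inf_{\phi\in I_x^{s_0}}
\big(\eps\ln P(d(X_x^\eps,\phi)<\delta)+I_x(\phi)\big)\ge0,\label{fw1}\\
&\limsup_{\eps\to0}\sup_{x\in\calz}\sup_{0\le s\le s_0}
\big(\eps\ln P({\rm dist}(X_x^\eps,I_x^s)\ge\delta)+s\big)\le0.\label{fw2}
\end{align}
\end{defn}

\begin{defn}[\cite{DZ}]
The Dembo-Zeitouni uniform LDP holds on $\calz$ with rate functions $I_x$ if, for every open $O\subset\cale$ and every closed $\Gamma\subset\cale$,
\begin{align}
\liminf_{\eps\to0}\inf_{x\in\calz}\eps\ln P(X^\eps_x\in O)&\ge-\sup_{x\in\calz}\inf_{O}I_x,\notag\\
\limsup_{\eps\to0}\sup_{x\in\calz}\eps\ln P(X^\eps_x\in\Gamma)&\le-\inf_{x\in\calz}\inf_{\Gamma}I_x.\label{dz2}
\end{align}
\end{defn}

We use two results of Salins.

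\begin{prop}[{\cite[Theorem 2.7]{S19}}]\label{equiv}
Let $\calz$ be a compact metric space, and let the $I_x$ be good rate functions such that $x\mapsto I_x^s$ is continuous in the Hausdorff metric for each $s\ge0$. Then the two uniform LDPs on $\calz$ are equivalent.
\end{prop}

\begin{prop}[{\cite[Theorems 2.10 and 2.13]{S19}}]\label{crit}
Let $\calg^0_x:C([0,T],U)\to\cale$, $x\in\calz$, be measurable maps with the following properties for all $N>0$ and $\delta>0$.

{\rm(a)} For each $x\in\calz$, the set $\{\calg_x^0(\int_0^\cdot v\,ds):v\in B_N\}$ is compact.

{\rm(b)} As $\eps\to0$,
\[
\sup_{x\in\calz}\sup_{v\in\cala_N}
P\Big(d\Big(\calg^\eps_x\Big(W+\eps^{-1/2}\int_0^\cdot v\,ds\Big),\,
\calg^0_x\Big(\int_0^\cdot v\,ds\Big)\Big)>\delta\Big)\to0 .
\]
Then the Freidlin-Wentzell uniform LDP holds on $\calz$ with the good rate functions
\[
I_x(\phi)=\inf\Big\{\frac12\int_0^T|v|^2ds:\ \calg_x^0\Big(\int_0^\cdot v\,ds\Big)=\phi\Big\},
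\qquad \inf\emptyset=\infty .
\]
\end{prop}

\section{Existence and uniqueness of solutions}

Write $A=(-\Delta)^\alpha$, $H=L^2(\R^n)$, $V=H^\alpha(\R^n)$, $X=V\cap L^p(\R^n)$ and $p'=p/(p-1)$. The norm and inner product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The norm of $L^r(\R^n)$ is $\|\cdot\|_r$, and $\|u\|_V^2=\|u\|^2+\|A^{1/2}u\|^2$. The pairing of $X^*$ and $X$ is $\langle\cdot,\cdot\rangle$. We identify the space $\call_2$ of Hilbert-Schmidt operators from $l^2$ to $H$ with $L^2(\R^n;l^2)$. From now on $\cale$ is the separable Banach space \eqref{space}, with the sum of the three norms. Spatial integrals are over $\R^n$ unless indicated, and $a_+=\max\{a,0\}$.

The functions $F:[0,T]\times\R^n\times\R\to\R$ and $\sigma:[0,T]\times\R^n\times\R\to l^2$ are measurable, and continuous in the last variable. We assume that there are $L>0$, $0<\lambda\le1$ and $\psi\in L^{p'}((0,T)\times\R^n)$ such that, for all $t,x,a,b$,
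\begin{gather}
|F(t,x,a)|\le L(|a|+|a|^{p-1})+\psi(t,x),\qquad
\sigma(\cdot,\cdot,0)\in L^2(0,T;\call_2),\label{h1}\\
(F(t,x,a)-F(t,x,b))(a-b)+L|a-b|^2
\ge\lambda|a-b|^p+\lambda|\sigma(t,x,a)-\sigma(t,x,b)|^2.\label{h2}
\end{gather}
For unbounded sets of initial data we also use the growth condition
\begin{equation}\label{h3}
|\sigma(t,x,a)|^2\le h(t,x)+\kappa(x)^2|a|^q,
\end{equation}
where $q\ge0$, $h\in L^1((0,T)\times\R^n)$ and $\kappa\in L^2(\R^n)\cap L^\infty(\R^n)$.

The hypotheses of \cite{W24}, taken with any $q\in[2,p]$, imply \eqref{h1}--\eqref{h3}. Indeed, they give \eqref{h1} and \eqref{h3} directly, and they give
\begin{align*}
(F(t,x,a)-F(t,x,b))(a-b)&\ge c(|a|^{p-2}+|b|^{p-2})|a-b|^2-C|a-b|^2,\\
|\sigma(t,x,a)-\sigma(t,x,b)|^2&\le C(1+|a|^{q-2}+|b|^{q-2})|a-b|^2 .
\end{align*}
Since $|a|^{q-2}\le1+|a|^{p-2}$ and $|a-b|^{p-2}\le2^{p-2}(|a|^{p-2}+|b|^{p-2})$, we get \eqref{h2}. The hypotheses of \cite{WY} imply \eqref{h1}--\eqref{h3} with $q=2$.

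Let $f_0(t)=\|g(t)\|^2+\|\psi(t)\|_{p'}^{p'}+\|\sigma(t,0)\|_{\call_2}^2$, so that $f_0\in L^1(0,T)$. By \eqref{h1} and \eqref{h2} with $b=0$,
\begin{equation}\label{sg}
\|\sigma(t,u)\|_{\call_2}^2\le C\big(f_0(t)+\|u\|^2+\|u\|_p^p\big).
\end{equation}
By dominated convergence, the maps $F(t,\cdot):X\to H+L^{p'}(\R^n)$ and $\sigma(t,\cdot):X\to\call_2$ are continuous for almost every $t$. For a control $v$ and $u,u_1,u_2\in X$, put
\begin{gather*}
\calb_v(t,u)=-Au-F(t,u)+g(t)+\sigma(t,u)v(t),\\
\cald(t,u_1,u_2)=\|u_1-u_2\|_V^2+\|u_1-u_2\|_p^p+\|\sigma(t,u_1)-\sigma(t,u_2)\|_{\call_2}^2,\\
k_v(t)=2+2L+\frac2\lambda|v(t)|^2,\qquad
e_v(t)=\exp\Big(-\int_0^tk_v\,ds\Big),\qquad \eps_0=\frac\lambda4 .
\end{gather*}
We often omit the variable $t$. With $w=u_1-u_2$, Young's inequality gives
\[
2\big((\sigma(u_1)-\sigma(u_2))v,w\big)\le\frac\lambda2\|\sigma(u_1)-\sigma(u_2)\|_{\call_2}^2+\frac2\lambda|v|^2\|w\|^2 .
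\]
Together with \eqref{h2}, this yields our basic inequality
\begin{equation}\label{key}
2\langle\calb_v(u_1)-\calb_v(u_2),w\rangle
+2\eps_0\|\sigma(u_1)-\sigma(u_2)\|_{\call_2}^2+\lambda\cald(u_1,u_2)\le k_v\|w\|^2 .
\end{equation}
Taking $u_2=0$ and using Young's inequality again, we obtain
\begin{equation}\label{coer}
2\langle\calb_v(u),u\rangle+\eps_0\|\sigma(u)\|_{\call_2}^2+\frac\lambda2\cald(u,0)\le Ck_v\|u\|^2+Cf_0 .
\end{equation}

We treat the stochastic and the controlled equations together:
\begin{equation}\label{gen}
du=\calb_v(t,u)\,dt+\sqrt\eps\,\sigma(t,u)\,dW,\qquad u(0)=u_0\in H .
\end{equation}
For $v=0$ this is \eqref{eq}--\eqref{ic}.

\begin{defn}\label{dsol}
A solution of \eqref{gen} is an adapted process $u$ such that, almost surely, $u\in\cale$, $\sigma(\cdot,u)\in L^2(0,T;\call_2)$, and the integrated form of \eqref{gen} holds in $X^*$ for all $t\in[0,T]$.
\end{defn}

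We use It\^o's formula in the following form \cite[Theorem 2.1]{GS}. Suppose that $u=u_0+\int_0^\cdot(f_1+f_2+f_3)\,ds+\int_0^\cdot G\,dW$ in $X^*$, $dt\times dP$-almost everywhere, where $u_0\in H$ and all processes are progressively measurable. Suppose that, almost surely,
\begin{gather*}
u\in L^2(0,T;V)\cap L^p(0,T;L^p),\qquad f_1\in L^2(0,T;V^*),\qquad f_2\in L^{p'}(0,T;L^{p'}),\\
(1+\|u\|)\|f_3\|\in L^1(0,T),\qquad G\in L^2(0,T;\call_2).
\end{gather*}
Then $u$ has a continuous $H$-valued version, and
\[
d\|u\|^2=\big(2\langle f_1+f_2+f_3,u\rangle+\|G\|_{\call_2}^2\big)dt+2(u,G\,dW).
\]

The next lemma follows from the classical monotonicity method \cite{KR,LR}. We give the argument because the endpoint $q=p$ is not covered by \cite{W24,WCW}.

\begin{lem}\label{wp}
Assume \eqref{h1}--\eqref{h2}. For every $0\le\eps\le\eps_0$, $u_0\in H$ and $v\in L^2(0,T;l^2)$, problem \eqref{gen} has a unique solution.
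\end{lem}

\begin{proof}
Let $w$ be the difference of two solutions. By It\^o's formula and \eqref{key}, $e_v\|w\|^2$ is bounded above by a continuous local martingale starting from zero. That local martingale is nonnegative, hence zero, and so $w=0$.

For existence, let $H_m$ be the span of the first $m$ elements of a dense sequence in $X$. Let $P_m$ be the orthogonal projection of $H$ onto $H_m$, extended to $X^*$, and let $\Pi_m$ be the projection of $l^2$ onto the first $m$ coordinates. The finite-dimensional equation
\[
du_m=P_m\calb_v(u_m)\,dt+\sqrt\eps\,P_m\sigma(u_m)\Pi_m\,dW,\qquad u_m(0)=P_mu_0,
\]
has coefficients that are continuous in $u_m$, monotone by \eqref{key} and coercive by \eqref{coer}, with bounds integrable in time. It therefore has a global solution \cite[Theorem 3.1.1]{LR}.

Let $\calk$ be the reflexive Banach space of progressively measurable $\phi$ such that
\[
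\E\int_0^T\big(\|\phi\|_V^2+\|\phi\|_p^p+k_v\|\phi\|^2\big)dt<\infty .
\]
By \eqref{coer}, localization and Gronwall's inequality, $\sup_{m,t}\E\|u_m(t)\|^2<\infty$ and $\{u_m\}$ is bounded in $\calk$. By \eqref{h1} and \eqref{sg}, $\{\sigma(u_m)\}$ is bounded in $L^2(\Omega\times(0,T);\call_2)$ and $\{\calb_v(u_m)\}$ is bounded in $\calk^*$. Along a subsequence, these three sequences have weak limits $u$, $\Sigma$ and $\chi$, respectively. Passing to the limit in the equation gives $du=\chi\,dt+\sqrt\eps\,\Sigma\,dW$ and $u(0)=u_0$. It\^o's formula applies to $u$, and $u_m(T)\to u(T)$ weakly in $L^2(\Omega;H)$.

Consider the quadratic form
\[
Q(\chi,\Sigma,u)=\E\int_0^Te_v\big(2\langle\chi,u\rangle+\eps\|\Sigma\|_{\call_2}^2-k_v\|u\|^2\big)dt .
\]
By It\^o's formula and the weak lower semicontinuity of the norm,
\[
Q(\chi,\Sigma,u)=e_v(T)\E\|u(T)\|^2-\|u_0\|^2\le\liminf_{m\to\infty}Q(\calb_v(u_m),\sigma(u_m),u_m).
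\]
For $\phi\in\calk$, \eqref{key} gives $Q(\calb_v(u_m)-\calb_v(\phi),\sigma(u_m)-\sigma(\phi),u_m-\phi)\le0$. Expanding and letting $m\to\infty$, we find
\[
Q(\chi-\calb_v(\phi),\Sigma-\sigma(\phi),u-\phi)\le0 .
\]
The choice $\phi=u$ gives $\sqrt\eps\,\Sigma=\sqrt\eps\,\sigma(u)$. Next take $\phi=u-s\eta$ with $\eta\in\calk$, drop the nonnegative term containing $\eps$, divide by $s$, and let $s\downarrow0$. Dominated convergence gives $\E\int_0^Te_v\langle\chi-\calb_v(u),\eta\rangle dt\le0$ for all $\eta$. Hence $\chi=\calb_v(u)$.
\end{proof}

Solving the equation on the canonical Wiener space and using uniqueness, we obtain, for $0<\eps\le\eps_0$, Borel maps $\calg^\eps_{u_0}:C([0,T],U)\to\cale$ such that $u^\eps(\cdot,u_0)=\calg^\eps_{u_0}(W)$ is the solution of \eqref{eq}--\eqref{ic}.

We shall compare solutions with functions of $t$ alone. For this we use the weight
\[
\rho(x)=(1+|x|^2)^{-(n+2\alpha)/2},
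\]
which satisfies the known bound (cf.\ \cite{BV})
\begin{equation}\label{rho}
|A\rho|\le c_0\rho .
\end{equation}
For $\alpha=1$ this is a direct computation. For $\alpha<1$, use
\begin{equation}\label{sing}
A\varphi(x)=c_{n,\alpha}\int\frac{2\varphi(x)-\varphi(x+z)-\varphi(x-z)}{|z|^{n+2\alpha}}\,dz,
\qquad\varphi\in C_b^2(\R^n).
\end{equation}
Then $A\rho$ is bounded. For $|x|\ge2$, the region $|z|\le|x|/2$ contributes $O(|x|^{-n-4\alpha})$ by Taylor's formula, and the rest contributes $O(|x|^{-n-2\alpha})$ because $\rho\in L^1$. By scaling, $\rho_R=\rho(\cdot/R)$ satisfies \eqref{rho} with the same $c_0$ for all $R\ge1$.

Below, $W_1$ is the first coordinate of $W$.

\begin{lem}\label{kato}
Let $u$ be an adapted process with paths in $\cale$ such that $du=(-Au+f)\,dt+G\,dW_1$. Assume that, almost surely, $f\in L^1(0,T;H)+L^{p'}(0,T;L^{p'})$ and $G\in L^2(0,T;H)$. Let $y$ be a real Lipschitz function on $[0,T']$, $T'\le T$, and put $z=u-y$. Let $\Phi\ge0$ be convex and $C^2$, with $\Phi''$ bounded, and let $R\ge1$. Then, almost surely, for all $0\le t_1\le t_2\le T'$,
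\begin{align*}
\int\rho_R\Phi(z(t_2))\,dx\le{}&\int\rho_R\Phi(z(t_1))\,dx+\int_{t_1}^{t_2}(\rho_R\Phi'(z),G)\,dW_1\\
&+\int_{t_1}^{t_2}\!\!\int\rho_R\Big(c_0\Phi(z)+\Phi'(z)(f-y')+\frac12\Phi''(z)G^2\Big)dx\,dt .
\end{align*}
If $G=0$, it suffices that $\Phi\ge0$ be convex with $\Phi'$ Lipschitz.
\end{lem}

\begin{proof}
Let $u_j,f_j,G_j$ be spatial mollifications of $u,f,G$, and put $z_j=u_j-y$. Apply the scalar It\^o formula to $\Phi(z_j(t,x))$, and integrate against $\rho_R$ using the stochastic Fubini theorem. We have the pointwise inequality $\Phi'(z_j)Au_j\ge A\Phi(z_j)$ of \cite{CC}. It follows from \eqref{sing} and $\Phi'(a)(a-b)\ge\Phi(a)-\Phi(b)$, or from the chain rule if $\alpha=1$. Therefore
\[
-\int\rho_R\Phi'(z_j)Au_j\,dx\le-\int\Phi(z_j)A\rho_R\,dx\le c_0\int\rho_R\Phi(z_j)\,dx ,
\]
which proves the assertion for $z_j,f_j,G_j$.

As $j\to\infty$, we have $u_j\to u$ and $\rho_R\Phi'(z_j)\to\rho_R\Phi'(z)$ in $C([0,T'],H)\cap L^p(0,T';L^p)$, since $\Phi'$ is Lipschitz. Also $f_j\to f$ and $G_j\to G$ in their spaces, and $\Phi''(z_j)\to\Phi''(z)$ boundedly and locally in measure. So every term converges, the stochastic integral uniformly in probability. The last assertion follows by mollifying $\Phi$.
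\end{proof}

\section{Uniform LDP of solutions}

For $v\in L^2(0,T;l^2)$, let $u_v=u_v(\cdot,u_0)\in\cale$ be the solution of the controlled equation
\begin{equation}\label{contr}
\frac{du_v}{dt}+Au_v+F(t,u_v)=g(t)+\sigma(t,u_v)v(t),\qquad u_v(0)=u_0,
\end{equation}
given by Lemma \ref{wp} with $\eps=0$. Let $\bar u=\bar u(\cdot,u_0)$ be the solution with $v=0$. Define
\begin{align}
I_{u_0}(\phi)&=\inf\Big\{\frac12\int_0^T|v|^2dt:\ u_v(\cdot,u_0)=\phi\Big\},\label{rate}\\
\Theta(u_0)&=\int_0^T\|\sigma(t,\bar u(t,u_0))\|_{\call_2}^2\,dt .\notag
\end{align}

\begin{thm}\label{main}
Assume \eqref{h1}--\eqref{h2}. The solutions of \eqref{eq}--\eqref{ic} satisfy the Freidlin-Wentzell uniform LDP in $\cale$, with the good rate functions \eqref{rate}, on every set $\calz\subset H$ such that $\sup_{\calz}\Theta<\infty$. This is the case in each of the following situations.

{\rm(i)} $\calz$ is bounded in $H$.

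{\rm(ii)} $\calz$ is bounded in $L^r(\R^n)$ for some $r\in[1,2]$, and \eqref{h3} holds with $q\le p-2+r$.

{\rm(iii)} $\calz=H$, and \eqref{h3} holds with $q<p-2$.
\end{thm}

Conditions \eqref{h1}--\eqref{h2} are in force throughout this section. The constants $C_N$ depend only on $N,T,L,\lambda$. For $u_1,u_2\in\cale$, put
\[
\Lambda(u_1,u_2)=\sup_{0\le t\le T}\|u_1(t)-u_2(t)\|^2+\int_0^T\cald(t,u_1(t),u_2(t))\,dt ,
\]
so that
\begin{equation}\label{norm}
\|u_1-u_2\|_\cale\le2\Lambda(u_1,u_2)^{1/2}+\Lambda(u_1,u_2)^{1/p}.
\end{equation}
We begin with estimates for the controlled equation.

\begin{lem}\label{cosol}
For all $v\in B_N$ and $u_0,\tilde u_0\in H$,
\begin{gather}
\Lambda(u_v,\bar u)+\int_0^T\|\sigma(t,u_v)\|_{\call_2}^2dt\le C_N\Theta(u_0),\label{c1}\\
\Lambda(u_v(\cdot,u_0),u_v(\cdot,\tilde u_0))\le C_N\|u_0-\tilde u_0\|^2 .\label{c2}
\end{gather}
\end{lem}

\begin{proof}
The function $w=u_v-\bar u$ satisfies $w(0)=0$ and $w'=\calb_v(u_v)-\calb_v(\bar u)+\sigma(\bar u)v$. By \eqref{key},
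\[
\frac d{dt}\|w\|^2+\lambda\cald(u_v,\bar u)\le(k_v+|v|^2)\|w\|^2+\|\sigma(\bar u)\|_{\call_2}^2 .
\]
Gronwall's inequality gives $\Lambda(u_v,\bar u)\le C_N\Theta(u_0)$. Since $\|\sigma(u_v)\|_{\call_2}^2\le2\cald(u_v,\bar u)+2\|\sigma(\bar u)\|_{\call_2}^2$, we obtain \eqref{c1}. Estimate \eqref{c2} follows directly from \eqref{key} and Gronwall's inequality.
\end{proof}

The next lemma is the step that required $q\le1+p/2$ in \cite{W24}.

\begin{lem}\label{wc}
Fix $u_0\in H$. If $v_j\to v$ weakly in $L^2(0,T;l^2)$, then $u_{v_j}\to u_v$ in $\cale$.
\end{lem}

\begin{proof}
It suffices to prove convergence along a subsequence, since the argument applies to every subsequence of $\{v_j\}$. Choose $N$ with $v_j,v\in B_N$, and put
\[
w_j=u_{v_j}-u_v,\qquad\Sigma(t)=\sigma(t,u_v(t)),\qquad \zeta_j(t)=\Sigma(t)^*w_j(t)\in l^2 .
\]
Then $w_j'=\calb_{v_j}(u_{v_j})-\calb_{v_j}(u_v)+\Sigma(v_j-v)$, and \eqref{key} gives
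\[
\|w_j(t)\|^2+\lambda\int_0^t\cald(u_{v_j},u_v)\,ds\le\int_0^tk_{v_j}\|w_j\|^2ds+2\delta_j,
\qquad
\delta_j=\sup_{t\le T}\Big|\int_0^t(v_j-v,\zeta_j)_{l^2}\,ds\Big| .
\]
Hence $\Lambda(u_{v_j},u_v)\le C_N\delta_j$. By \eqref{norm}, it remains to show that $\delta_j\to0$ along a subsequence.

By \eqref{c1}, $\{u_{v_j}\}$ is bounded in $\cale$ and $\{\sigma(u_{v_j})v_j\}$ is bounded in $L^1(0,T;H)$. By \eqref{contr} and \eqref{h1}, $\{w_j'\}$ is therefore bounded in $L^1(0,T;X^*)$. Thus, for each $\xi\in X$, the functions $t\mapsto(w_j(t),\xi)$ are uniformly bounded and have uniformly bounded variation. Fix a countable subset of $X$ that is dense in $H$. By Helly's theorem and a diagonal argument, there is a subsequence along which $(w_j(t),\xi)$ converges for every $t$ and every $\xi$ in this set. Since $\sup_{j,t}\|w_j(t)\|<\infty$, the sequence $w_j(t)$ converges weakly in $H$ for every $t$.

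For almost every $t$, the operator $\Sigma(t)^*$ is Hilbert-Schmidt and hence compact. So $\zeta_j(t)$ converges strongly in $l^2$ to some $\zeta(t)$. Moreover $|\zeta_j|\le C\|\Sigma\|_{\call_2}\in L^2(0,T)$, so $\zeta_j\to\zeta$ in $L^2(0,T;l^2)$. Now
\[
\delta_j\le2N\|\zeta_j-\zeta\|_{L^2(0,T;l^2)}+\sup_{t\le T}\Big|\int_0^t(v_j-v,\zeta)_{l^2}\,ds\Big| .
\]
The last integrals tend to zero for each $t$, by the weak convergence of $v_j$. They are equicontinuous in $t$ by the Cauchy-Schwarz inequality, so they tend to zero uniformly.
\end{proof}

Set $\calg^0_{u_0}(\int_0^\cdot v\,ds)=u_v(\cdot,u_0)$ for $v\in L^2(0,T;l^2)$, and $\calg^0_{u_0}=0$ elsewhere. By Lemma \ref{wc}, this map is continuous on each of the compact sets $\{\int_0^\cdot v\,ds:v\in B_N\}\subset C([0,T],U)$. It is therefore Borel measurable and satisfies condition (a) of Proposition \ref{crit}. We turn to condition (b).

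\begin{lem}\label{cvs}
Let $0<\eps\le\eps_0$, $u_0\in H$, $v\in\cala_N$ and $u_v^\eps=\calg^\eps_{u_0}(W+\eps^{-1/2}\int_0^\cdot v\,ds)$. Then, for every $\eta>0$,
\[
P\big(\Lambda(u_v^\eps,u_v)>\eta\big)\le\frac{C_N\,\eps\,\Theta(u_0)}\eta .
\]
\end{lem}

\begin{proof}
By Girsanov's theorem, $u^\eps_v$ solves \eqref{gen} with the random control $v$. The process $u_v$ is adapted, because $u_v(t)$ is a continuous function of the restriction of $v$ to $[0,t]$. Put $w=u_v^\eps-u_v$, and note that
\[
\eps\|\sigma(u_v^\eps)\|_{\call_2}^2\le2\eps_0\|\sigma(u_v^\eps)-\sigma(u_v)\|_{\call_2}^2+2\eps\|\sigma(u_v)\|_{\call_2}^2 .
\]
By It\^o's formula, \eqref{key} and \eqref{c1},
\[
e_v(t)\|w(t)\|^2+\lambda\int_0^te_v\cald(u_v^\eps,u_v)\,ds
\le2\eps C_N\Theta(u_0)+2\sqrt\eps\int_0^te_v\,(w,\sigma(u_v^\eps)\,dW).
\]
The right-hand side is a nonnegative continuous local martingale, hence a supermartingale. Its supremum therefore exceeds a level $\eta'>0$ with probability at most $2\eps C_N\Theta(u_0)/\eta'$. Since $e_v\ge\exp(-(2+2L)T-2N^2/\lambda)$, the lemma follows.
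\end{proof}

It remains to estimate $\Theta$, which involves only the noise-free equation. We truncate at a multiple of $t^{-1/(p-2)}$. Decay bounds of this order are also the key to \cite{S21,WY}, and \cite{WY} applies such a truncation to differences of controlled solutions.

\begin{lem}\label{theta}
The following bounds hold with constants independent of $u_0\in H$.

{\rm(i)} $\Theta(u_0)\le C(1+\|u_0\|^2)$.

{\rm(ii)} $\Theta(u_0)\le C(1+\|u_0\|_r^r)$, if $r\in[1,2]$ and \eqref{h3} holds with $q\le p-2+r$.

{\rm(iii)} $\Theta(u_0)\le C$, if \eqref{h3} holds with $q<p-2$.
\end{lem}

\begin{proof}
Part (i) follows from \eqref{coer} with $v=0$ and Gronwall's inequality.

For the other parts, let $r\in[1,2]$, $q\le p-2+r$ and $0<\tau\le1$. Put
\[
y(t)=K(t+\tau)^{-1/(p-2)},\qquad K^{p-2}=\frac4\lambda\max\Big\{L(T+1),\frac1{p-2}\Big\}.
\]
Then $L\le\frac\lambda4y^{p-2}$ and $-y'\le\frac\lambda4y^{p-1}$ on $[0,T]$. By \eqref{h1} and \eqref{h2} with $b=0$,
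\[
F(t,x,a)+y'(t)\ge\frac\lambda2a^{p-1}-\psi(t,x)\qquad\text{for }a\ge y(t).
\]
Let $\Phi(a)=\int_0^{a_+}\min\{s,s^{r-1}\}\,ds$. Its derivative is nondecreasing and $1$-Lipschitz, and
\[
\Phi'(a)^2\le2\Phi(a),\qquad\Phi'(a)\le a_+,\qquad\Phi(a)\le a_+^r .
\]
With $z=\bar u-y$, Young's inequality and $\Phi'(z)^p\le\Phi'(z)z_+^{p-1}$ give
\[
\Phi'(z)\big(g-F(\bar u)-y'\big)
\le\Phi'(z)\Big(|g|+\psi-\frac\lambda2z_+^{p-1}\Big)
\le\Phi(z)+\frac12g^2+C\psi^{p'}-\frac\lambda4\Phi'(z)z_+^{p-1}.
\]
Apply Lemma \ref{kato} and Gronwall's inequality, and let $R\to\infty$ by monotone convergence. The same argument applies to $-\bar u$, with $F(t,x,a)$ replaced by $-F(t,x,-a)$. Since $\Phi'(z)=z^{r-1}$ for $z\ge1$, we obtain
\[
\int_0^T\!\!\int_{\{|\bar u|\ge y+1\}}(|\bar u|-y)^{p-2+r}dx\,dt\le C\Big(1+\int(|u_0|-y(0))_+^r\,dx\Big),
\]
with $C$ independent of $\tau$ and $u_0$. Also
\[
|\bar u|^q\le C\Big(1+y^q+(|\bar u|-y)_+^{p-2+r}\,1_{\{|\bar u|\ge y+1\}}\Big).
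\]
Using \eqref{h3} and $\kappa\in L^2\cap L^\infty$, we conclude that
\[
\Theta(u_0)\le C\Big(1+\int_0^T(t+\tau)^{-q/(p-2)}dt+\int\big(|u_0|-K\tau^{-1/(p-2)}\big)_+^r\,dx\Big).
\]
The choice $\tau=1$ gives (ii). For (iii), take $r=2$ and let $\tau\to0$. The first integral stays bounded because $q<p-2$, and the second tends to zero because $u_0\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (a) of Proposition \ref{crit} follows from Lemma \ref{wc}. If $\sup_\calz\Theta<\infty$, condition (b) follows from Lemma \ref{cvs} and \eqref{norm}. Cases (i)--(iii) follow from Lemma \ref{theta}.
\end{proof}

We now pass to the Dembo-Zeitouni principle.

\begin{thm}\label{main1}
Assume \eqref{h1}--\eqref{h2}. The solutions of \eqref{eq}--\eqref{ic} satisfy the Dembo-Zeitouni uniform LDP in $\cale$, with the rate functions \eqref{rate}, on every compact subset of $H$.
\end{thm}

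\begin{proof}
We argue as in \cite{W24}. By Lemma \ref{wc}, the infimum in \eqref{rate} is attained when it is finite. Hence $I^s_{u_0}=\{u_v(\cdot,u_0):v\in B_{\sqrt{2s}}\}$. By \eqref{c2} and \eqref{norm}, the Hausdorff distance between $I^s_{u_0}$ and $I^s_{\tilde u_0}$ is at most $C_s(\|u_0-\tilde u_0\|+\|u_0-\tilde u_0\|^{2/p})$. Now apply Proposition \ref{equiv} and Theorem \ref{main}(i).
\end{proof}

\section{Optimality of the growth conditions}

Fix $n\ge1$, $0<\alpha\le1$, $p>2$ and $T>0$, and consider
\begin{equation}\label{model}
du^\eps+\big(Au^\eps+|u^\eps|^{p-2}u^\eps\big)dt=\sqrt\eps\,\rho(x)S(u^\eps)\,dW_1,\qquad u^\eps(0)=u_0 .
\end{equation}
For $S(a)=(1+a^2)^{q/4}$ and $0\le q\le p$, this equation satisfies \eqref{h1}--\eqref{h3}. For every $q\ge2$, its coefficients satisfy all the hypotheses of \cite{W24}, with $\kappa=\rho$, apart from the upper bound on $q$.

Solutions are understood as in Definition \ref{dsol}. We do not assert that they exist globally when $q>p$. Part (i) below says that global existence and the LDP cannot both hold, so the conclusion of Theorem \ref{main} is false in either case.

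\begin{thm}\label{sharp}
Let $S(a)=(1+a^2)^{q/4}$ with $q\ge0$.

{\rm(i)} Let $q>p$. For every $u_0\in H$ there is $C_*<\infty$ such that any family of solutions of \eqref{model} satisfies
\begin{equation}\label{blow}
\liminf_{\eps\to0}\eps\ln P\Big(\sup_{t\le T}\|u^\eps(t)\|\ge M\Big)\ge-C_*\qquad\text{for all }M>0 .
\end{equation}
Hence no LDP with a good rate function holds in $\cale$ or in $C([0,T],H)$. Moreover, for some square integrable control, the controlled equation has no solution on $[0,T]$.

{\rm(ii)} Let $p-2\le q\le p$. Then, for all $0<\eps\le\eps_0$ and $\delta>0$,
\begin{equation}\label{nonunif}
\inf_{u_0\in H}P\Big(\sup_{t\le T}\|u^\eps(t,u_0)-\bar u(t,u_0)\|\le\delta\Big)=0 .
\end{equation}
Hence the Freidlin-Wentzell LDP is not uniform on $H$, either in $\cale$ or in $C([0,T],H)$.

{\rm(iii)} Let $q\le p$. The Dembo-Zeitouni uniform LDP with the rate functions \eqref{rate} fails on every set $\calz\subset H$ that is not relatively compact.
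\end{thm}

\begin{proof}
Let $\Phi$ be the convex function with $\Phi(0)=\Phi'(0)=0$ and $\Phi''(a)=(1-|a-1|)_+$. It vanishes on $(-\infty,0]$, equals $a-1$ on $[2,\infty)$, and satisfies
\begin{equation}\label{phi}
(a-1)_+\le\Phi(a)\le a_+,\qquad0\le\Phi'\le1,\qquad a\Phi'(a)\le\Phi(a)+1,\qquad0\le\Phi''\le1_{(0,2)} .
\end{equation}
We write $u=u^\eps$.

\medskip
{\bf Proof of (i).} We construct a control of finite energy that keeps the solution above a level $y(t)\to\infty$, in a weighted average sense. Put
\[
m_0=\int\rho\,dx,\qquad\theta=\frac{2\alpha}{n+2\alpha},\qquad
\eta=\frac{q-p}{2q},\qquad\gamma=p-1-\frac{(1-\eta)q}2 .
\]
Then $2\gamma<p-2$, and $\int_{\{\rho<\mu\}}\rho\,dx\le C\mu^\theta$ for all $\mu>0$. Let $Y\ge1$ be a large number, to be fixed below, such that $T_*=T/2+Y^{2-p}/(p-2)\le T$. By dominated convergence, there is a constant $v_1>0$ such that
\begin{equation}\label{v1}
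\int\rho\,\big(2Y/T+Y^{p-1}-\rho v_1\big)_+dx\le1 .
\end{equation}
Define a continuous function $y$ on $[0,T_*)$ and a scalar control $v$ by
\[
y=2Yt/T,\quad v=v_1\quad\text{on }[0,T/2];\qquad
y'=y^{p-1},\quad v=y^\gamma\quad\text{on }(T/2,T_*),
\]
and put $v=0$ on $[T_*,T]$. Then $y(t)\to\infty$ as $t\uparrow T_*$. Also $v\in L^2(0,T)$, since
\[
\int_{T/2}^{T_*}v^2dt=\int_Y^\infty y^{2\gamma-p+1}dy<\infty .
\]

Let $\widetilde P$ have density $\exp(\eps^{-1/2}\int_0^Tv\,dW_1-\frac1{2\eps}\int_0^Tv^2dt)$ with respect to $P$. Under $\widetilde P$, the process $u$ solves \eqref{model} with a new Brownian motion and the additional drift $\rho S(u)v$. Put
\[
Z(t)=\int\rho\,\Phi(y(t)-u(t))\,dx,\qquad
J(t)=\int\rho\,\Phi'(y-u)\big(y'+|u|^{p-2}u-\rho S(u)v\big)dx .
\]
Apply Lemma \ref{kato} to the function $a\mapsto\Phi(-a)$. Since $\Phi''(y-u)=0$ unless $y-2<u<y$, we obtain, for $t<T_*$,
\begin{equation}\label{Z}
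Z(t)\le(\rho,|u_0|)+\int_0^t\big(c_0Z+J+C\eps(1+y)^q\big)ds+\calm_t ,
\end{equation}
where $\calm$ is a continuous $\widetilde P$-local martingale starting from zero.

Only the set $\{u<y\}$ contributes to $J$. On $[0,T/2]$, we have $J\le1$ by \eqref{v1} and $S\ge1$. On $(T/2,T_*)$, for $u<y$,
\[
y'+|u|^{p-2}u\le y^{p-2}(y-u)+2y^{p-2}u_+ .
\]
At points where $\rho\ge2y^{-\eta}$ and $u\ge y^{1-\eta}$, the choice of $\gamma$ gives
\[
\rho S(u)v\ge2y^{-\eta}\,y^{(1-\eta)(q/2-1)}\,u\,y^\gamma=2y^{p-2}u .
\]
At the remaining points, either $u_+<y^{1-\eta}$, or $\rho<2y^{-\eta}$ and $u_+\le y$. Therefore, by \eqref{phi},
\[
J\le y^{p-2}(Z+m_0)+2y^{p-2}\big(m_0y^{1-\eta}+Cy^{1-\eta\theta}\big)
\le\frac{y'}yZ+Cy^{-\eta\theta}y',
\]
where $C$ does not depend on $Y$. Insert these bounds in \eqref{Z}. By localization, Gronwall's inequality and Fatou's lemma, for $T/2<t<T_*$,
\[
\frac{\widetilde\E Z(t)}{y(t)}\le e^{c_0T}\Big(\frac{(\rho,|u_0|)+T}Y+C\int_Y^\infty y^{-1-\eta\theta}dy\Big)+C_{t,Y}\,\eps .
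\]
Fix $Y$ so large that the first term on the right is at most $m_0/8$. This fixes $v$, independently of $M$ and $\eps$.

Given $M$, choose $t\in(T/2,T_*)$ with $m_0(y(t)/2-1)\ge M\|\rho\|$. For all small $\eps$ we have $\widetilde\E Z(t)\le m_0y(t)/4$. So the event $E=\{Z(t)\le m_0y(t)/2\}$ satisfies $\widetilde P(E)\ge1/2$. By \eqref{phi}, $Z\ge m_0(y-1)-(\rho,u)$, and hence $\|u(t)\|\ge M$ on $E$. By the Cauchy-Schwarz inequality,
\[
\frac14\le\widetilde P(E)^2\le P(E)\,\E\Big(\frac{d\widetilde P}{dP}\Big)^2=P(E)\exp\Big(\frac1\eps\int_0^Tv^2dt\Big).
\]
This proves \eqref{blow} with $C_*=\int_0^Tv^2dt$.

The level sets of a good rate function are bounded in $C([0,T],H)$. So \eqref{blow} contradicts \eqref{fw2} for $s>C_*$. Finally, the same computation with $\eps=0$ shows that a solution of the controlled equation with control $v$ would be unbounded in $H$ as $t\uparrow T_*$.

\medskip
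{\bf Proof of (ii).} Let $\tau>0$ be small and put $y(t)=((p-2)(t+\tau))^{-1/(p-2)}$, so that $y'=-y^{p-1}$. Take $u_0=y(0)1_{\{|x|\le R_0\}}$. Lemma \ref{kato}, applied to the function $a\mapsto a^2$, and the monotonicity of $|a|^{p-2}a$ give
\[
\sup_{t\le T}\int\rho\,(\bar u-y)^2dx\le e^{c_0T}y(0)^2\int_{|x|>R_0}\rho\,dx\le1,
\]
provided that $R_0=R_0(\tau)$ is large enough. Let $\Omega_\delta$ be the event in \eqref{nonunif} for this $u_0$. We show that $P(\Omega_\delta)\to0$ as $\tau\to0$. The constants below may depend on $\delta$, but not on $\tau$.

On $\Omega_\delta$ we have $\int\rho(u-y)^2dx\le(1+\delta)^2$ for all $t$. Choose $K$ with $(1+\delta)^2/K^2\le\|\rho\|^2/2$, and put
\[
Z(t)=\int\rho\,\Phi(u-y+K+2)\,dx,\qquad
\calm_t=\sqrt\eps\int_0^t\Big(\int\rho^2\,\Phi'(u-y+K+2)S(u)\,dx\Big)dW_1 .
\]
By \eqref{phi}, Chebyshev's inequality and $\rho\le1$, on $\Omega_\delta$ we have
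\begin{equation}\label{mass}
0\le Z\le C,\qquad\int_{\{u\ge y-K\}}\rho^2dx\ge\frac12\|\rho\|^2 .
\end{equation}

Let $t_*$ be the last time in $[0,T]$ at which $y\ge2K+4$, and consider $t\le t_*$. Where $\Phi'(u-y+K+2)>0$, we have $u>y-K-2\ge y/2$. Since $q\ge p-2$, at such points
\[
-|u|^{p-2}u-y'=y^{p-1}-u^{p-1}\le(p-1)(K+2)y^{p-2}\le Cy^q .
\]
Where $\Phi''(u-y+K+2)>0$, we have $0<u<y$, and so $S(u)^2\le Cy^q$. Where $u\ge y-K$, we have $\Phi'(u-y+K+2)=1$ and $S(u)\ge(y/2)^{q/2}$. By Lemma \ref{kato} and \eqref{mass}, on $\Omega_\delta$ and for $0\le s\le t\le t_*$,
\begin{equation}\label{incr}
\calm_t-\calm_s\ge-C_1\Big(1+\int_s^ty^q\,dt'\Big),\qquad
\langle\calm\rangle_t-\langle\calm\rangle_s\ge c_1\eps\int_s^ty^q\,dt' ,
\end{equation}
where $\langle\calm\rangle$ is the quadratic variation and $c_1>0$.

As $\tau\to0$, the time $t_*$ stays bounded away from zero, and
\[
\int_0^{t_*}y^qdt\ge\int_0^{t_*}y^{p-2}dt=\frac1{p-2}\ln\frac{t_*+\tau}\tau\to\infty .
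\]
We can thus choose deterministic times $0=t_0<\dots<t_m\le t_*$ with $\int_{t_j}^{t_{j+1}}y^qdt=1$, where $m\to\infty$ as $\tau\to0$. By \eqref{incr}, up to a null set $\Omega_\delta$ is contained in each of the events
\[
E_j=\Big\{\inf_{t_j\le t\le t_{j+1}}(\calm_t-\calm_{t_j})\ge-2C_1,\quad
\langle\calm\rangle_{t_{j+1}}-\langle\calm\rangle_{t_j}\ge c_1\eps\Big\}\in\calf_{t_{j+1}} .
\]
Conditionally on any event of $\calf_{t_j}$ of positive probability, $\calm_{t_j+\cdot}-\calm_{t_j}$ is a continuous local martingale. By the Dambis-Dubins-Schwarz theorem, it is a standard Brownian motion $\beta$ run at its quadratic variation. Hence
\[
P(E_j\mid\calf_{t_j})\le\vartheta:=P\Big(\inf_{s\le c_1\eps}\beta_s\ge-2C_1\Big)<1 .
\]
It follows that $P(\Omega_\delta)\le\vartheta^m\to0$, which proves \eqref{nonunif}. Since $I_{u_0}(\bar u)=0$, the lower bound \eqref{fw1} fails for $\calz=H$.

\medskip
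{\bf Proof of (iii).} Choose a sequence $u_{0,j}\in\calz$ with no convergent subsequence in $H$, and let $\eps_j\to0$. Let $\cale_1$ be the Borel set of all $\phi\in\cale$ such that $t\mapsto(\phi(t),\rho)$ has bounded variation. Every controlled solution lies in $\cale_1$. On the other hand, $(u^\eps,\rho)$ has quadratic variation at least $\eps T\|\rho\|^4>0$, so $u^\eps\notin\cale_1$ almost surely.

By inner regularity, there are compact sets $\Gamma_j\subset\{\phi:\phi(0)=u_{0,j}\}\setminus\cale_1$ with
\[
P\big(u^{\eps_j}(\cdot,u_{0,j})\in\Gamma_j\big)\ge\frac12 .
\]
A convergent sequence in $\cale$ meets only finitely many $\Gamma_j$, so $\Gamma=\bigcup_j\Gamma_j$ is closed. For this set, the left-hand side of \eqref{dz2} is $0$ and the right-hand side is $-\infty$.
\end{proof}

Our last result concerns concentrated initial data. It shows that Theorem \ref{main}(ii) is optimal when $p\ge2+2\alpha r/n$; we make no such claim for smaller $p$. For $r=2$ and $p\ge2+4\alpha/n$, it shows that the growth $|u|^{p/2}$ allowed in Theorem \ref{main}(i) cannot be multiplied by any factor tending to infinity.

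\begin{prop}\label{scale}
Let $r\in[1,2]$ and $p\ge2+2\alpha r/n$. Let $S\ge0$ be continuous, with $S(a)^2/a^{p-2+r}\to\infty$ as $a\to+\infty$. Then there are $\delta>0$ and initial data $u_0^M\in C_c^\infty(\R^n)$, $M\ge1$, bounded in $L^r(\R^n)$, with the following property. For each $\eps>0$, any solutions of \eqref{model} with these data satisfy
\[
\lim_{M\to\infty}P\big(\|u^\eps(\cdot,u_0^M)-\bar u(\cdot,u_0^M)\|_\cale\le\delta\big)=0 .
\]
In particular, \eqref{fw1} fails on this set of initial data.
\end{prop}

\begin{proof}
Fix $\xi\in C_c^\infty(\R^n)$ with $0\le\xi\le1$ and $\xi=1$ on the unit ball. Put
\[
\ell=M^{-r/n},\qquad u_0=u_0^M=M\xi(\cdot/\ell),\qquad\zeta=u_0/\|u_0\| .
\]
Then $\|u_0\|_r=\|\xi\|_r$ and $\|u_0\|=M\ell^{n/2}\|\xi\|\ge\|\xi\|$. The assumptions on $p$ and $r$ give
\begin{equation}\label{zeta}
\|A\zeta\|\le C\ell^{-2\alpha}\le CM^{p-2},\qquad\|\zeta\|_p^p\le C\ell^{-n(p-2)/2}\le CM^{p-2}.
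\end{equation}
The energy identity gives $\|\bar u(t)\|\le\|u_0\|$. Lemma \ref{kato}, applied to $\pm\bar u$ with $y=M$ and the function $a\mapsto a_+^2$, gives $|\bar u|\le M$.

Let $\mu\in(0,1)$, $\delta=\mu\|\xi\|$ and $t_M=\mu^2M^{2-p}$, with $M$ so large that $t_M\le T$. Testing the equation for $\bar u$ with $\zeta$, we get $(\bar u(t),\zeta)\ge(1-C\mu^2)\|u_0\|$ for $t\le t_M$. Hence $\|\bar u(t)-u_0\|\le C\mu\|u_0\|$ for these $t$.

Put $w=u^\eps-\bar u$ and $E=\{\|w\|_\cale\le\delta\}$. On $E$ we have $\|u^\eps(t)-u_0\|\le C\mu M\ell^{n/2}$ for $t\le t_M$. By Chebyshev's inequality we can fix $\mu$, independently of $M$ and $\eps$, so that on $E$ and for each $t\le t_M$, the inequality $u^\eps(t)\ge M/2$ holds on at least half of the ball $\{|x|\le\ell\}$. The local martingale $\calm_t=\sqrt\eps\int_0^t(\rho S(u^\eps),\zeta)\,dW_1$ then satisfies, on $E$,
\[
\langle\calm\rangle_{t_M}\ge Q_M:=c\,\eps\,M^{2-p-r}\inf_{a\ge M/2}S(a)^2 ,
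\]
and $Q_M\to\infty$ as $M\to\infty$.

On the other hand, we have the pointwise bound
\[
\big||u^\eps|^{p-2}u^\eps-|\bar u|^{p-2}\bar u\big|\le C\big(M^{p-2}|w|+|w|^{p-1}\big).
\]
Test the equation for $w$ with $\zeta$, and use \eqref{zeta} and H\"older's inequality. On $E$ we find
\[
\sup_{t\le t_M}|\calm_t|\le\delta+C\delta M^{p-2}t_M+C\delta^{p-1}t_M^{1/p}\|\zeta\|_p\le C_2,
\]
with $C_2$ independent of $M$. By the Dambis-Dubins-Schwarz theorem,
\[
P(E)\le P\Big(\sup_{s\le Q_M}|\beta_s|\le C_2\Big)\to0 .\qedhere
\]
\end{proof}

\end{document}
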